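\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Function counting, VC dimension, and memory capacity of deep threshold networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much information can a deep network of threshold neurons hold? How many labelled patterns can it memorize? Both questions ask for the number of functions that the network computes on a set of $K$ inputs. For fully connected layers of sizes $n_1,\ldots,n_L$, with one output and under a mild growth condition, we show that the logarithm of the largest such number on the Boolean cube is
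\[
(1+o(1))\min\Bigl\{K,\ \sum_{k<L}n_kn_{k+1}\min\bigl(n_1,\ldots,n_k,\log_2(K/n_k)\bigr)\Bigr\}
\]
for all $W\le K\le2^{n_1}$, where $W$ is the number of weights. The VC dimension is
\[
(1+o(1))\sum_{k<L}n_kn_{k+1}\log_2(W/n_k).
\]
When the first seven layers are negligible, the same number is the memory capacity on \emph{every} separated data set. In particular, a deep network with $U$ neurons in layers of equal width memorizes arbitrary labels on any $(1-o(1))W\log_2U$ vertices of the cube. This is optimal, and improves Vershynin's bound of order $W/\log^5W$. We also prove that the Baldi--Vershynin capacity formula holds with asymptotic equality at every depth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting the functions computed by a network}
A \emph{threshold neuron} computes a function $\one\{a_0+\langle a,x\rangle\ge0\}$. A network with \emph{architecture} $(n_1,\ldots,n_L)$ has $n_1$ inputs, and for $k<L$ its layer $k+1$ consists of $n_{k+1}$ threshold neurons that read layer $k$. For a finite set $X\subset\R^{n_1}$, let $\Pi(X)$ be the number of maps $X\to\{0,1\}^{n_L}$ obtained as the weights and biases vary. The \emph{growth function} on the cube is
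\[
\Pi(K)=\max\{\Pi(X):X\subset\{0,1\}^{n_1},\ |X|=K\}.
\]

For one neuron the count is well understood. Cover~\cite{Cover65} showed that the number of threshold functions on $K$ points of $\R^n$ is at most
\begin{equation}\label{eq:cover}
2\sum_{j=0}^n\binom{K-1}{j},
\end{equation}
with equality in general position. On the whole cube, Zuev~\cite{Zuev} proved that the logarithm of this bound is asymptotically correct, and Xie~\cite{Xie} recently proved that the bound itself is.

For a network, one can multiply the bounds~\eqref{eq:cover} over all neurons. This argument of Cover~\cite{Cover68} and Baum and Haussler~\cite{BH} is the standard source of generalization bounds for threshold networks. It counts the states of all hidden neurons, although only the output is observed, so it could be expected to lose a great deal. Our first theorem shows that it loses nothing in the leading order, at any sample size.

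Logarithms are binary. Put
\[
W_k=n_kn_{k+1},\qquad W=\sum_{k<L}W_k,\qquad m_k=\min(n_1,\ldots,n_k),\qquad n_*=m_{L-1},
\]
and, for $K\ge W$,
\[
\Phi(K)=\sum_{k<L}W_k\min\{m_k,\log(K/n_k)\}.
\]
Asymptotic statements refer to a sequence of architectures, whose depth may be bounded or unbounded. Our main assumption is
\begin{equation}\label{eq:H}
L\ge3,\qquad n_L=1,\qquad n_*\to\infty,\qquad \log\log W=o(\log n_*).
\end{equation}
Thus the depth and the largest width may be as large as $\exp(n_*^{o(1)})$.

\begin{theorem}[Growth function]\label{thm:growth}
Assume~\eqref{eq:H}. Uniformly for $W\le K\le2^{n_1}$,
\[
\log\Pi(K)=(1+o(1))\min\{K,\Phi(K)\}.
\]
\end{theorem}

For $K<W$, the next theorem gives $\Pi(K)=2^K$. The lower bound in Theorem~\ref{thm:growth} uses two constructions, one for small samples and one for large samples. They are outlined in Sections~\ref{sec:vc} and~\ref{sec:cap} and combined in Section~\ref{sec:growth-proof}.

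\subsection{VC dimension}\label{sec:vc}
A set $X$ is \emph{shattered} if $\Pi(X)=2^{|X|}$, and the \emph{VC dimension} is the largest size of a shattered set. The product bound shows that it is $O(W\log U)$, where $U=n_2+\cdots+n_L$ is the number of neurons~\cite{BH}. Maass~\cite{Maass} found architectures with two or more hidden layers that attain this order on Boolean inputs, and Sakurai~\cite{Sakurai} attained it with one hidden layer and real inputs. To our knowledge, the order of magnitude had not been determined for general layer sizes and growing depth. We find the asymptotic value. Define
\[
V=\sum_{k<L}W_k\log(W/n_k).
\]

\begin{theorem}[VC dimension]\label{thm:vc}
Assume~\eqref{eq:H}. The VC dimension is $(1+o(1))V$, both for Boolean inputs and for real inputs.
\end{theorem}

If a weight is chosen uniformly at random, then $V/W$ is the entropy of the neuron that it feeds. Hence $V\le W\log U$, with equality when $n_1=\cdots=n_{L-1}$. In that case each weight stores about $\log n_1+\log L$ bits, so adding layers increases the amount stored per weight.

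The proof arranges the inputs on about $n_k$ ordered \emph{lines}, and divides each line into \emph{cells}. In the case of equal widths, a cell has about $\log U$ points. Each neuron spends one weight on each line, to select the cell at which it switches from $0$ to $1$. On that cell it writes a pattern determined by a few further weights. Hall's theorem matches every cell to a neuron, in any of the available layers, that writes the required labels. The network then adds the neurons modulo two, which takes a bounded number of extra neurons per layer. The idea of storing labels in the identity of the neuron that serves a group of inputs goes back to Nechiporuk~\cite{Nechiporuk} and Lupanov~\cite{Lupanov}, and underlies~\cite{Maass,Sakurai}. The additional points here are that one weight per cell suffices and that different layers can share the same cells.

\subsection{Memory capacity}
The VC dimension concerns the most favourable inputs. In the memory problem the inputs are given. Baum~\cite{Baum} showed that a network with one hidden layer memorizes about $W$ points in general position, and asked about deeper networks. Vershynin~\cite{Vershynin} answered this question up to logarithmic factors: a deep network memorizes arbitrary labels on $K$ separated unit vectors if it has at least $CK\log^5K$ weights beyond its first few layers. Rajput, Sreenivasan, Papailiopoulos, and Karbasi~\cite{RSPK} improved the dependence on the separation. In the other direction, counting allows a logarithmic number of patterns per weight~\cite{MD,BH}. Replica calculations predict that this is attained on random data by a parity of threshold neurons~\cite{BHK}.

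We show that deep threshold networks attain the counting bound on every separated set. As in Cover's theorem for one neuron, the answer does not depend on the positions of the points.

\begin{theorem}[Memory capacity]\label{thm:memory}
Assume~\eqref{eq:H}, and suppose that the terms with $k\le7$ contribute $o(W)$ to $W$ and $o(V)$ to $V$. Let $X$ be any set of $K$ unit vectors in $\R^{n_1}$ with pairwise distances at least $n_*^{-1/2}$.
\begin{enumerate}
\item For fixed $\eps>0$, if $K\le(1-\eps)V$, then $X$ is shattered once $n_*$ is sufficiently large.
\item If $K\ge W$ and $\log\log K=o(\log n_*)$, then $\log\Pi(X)=(1+o(1))\min\{K,\Phi(K)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp threshold for memorization]\label{cor:equal}
Let $n_1=\cdots=n_{L-1}=n$ and $n_L=1$, where $n,L\to\infty$ and $\log L=n^{o(1)}$. Fix $\eps>0$. For large $n$, every subset of $\{0,1\}^n$ with at most $(1-\eps)W\log U$ points is shattered. On every subset of $\R^n$ with at least $(1+\eps)W\log U$ points, only an $o(1)$ fraction of the labellings can be computed.
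\end{corollary}

Some separation is necessary, since the first hidden layer takes only $O(n_2)$ values on a circle. Some assumption on the first layer is also necessary, since a separated set may lie in a subspace of dimension $O(\log K)$. We spend seven layers on hashing the data into cells, and have not optimized this number. For equal widths and bounded depth, the leading constant for given data remains open. All our lower bounds concern the existence of real weights, with no restriction on their size.

\subsection{Capacity of a deep network}\label{sec:cap}
Baldi and Vershynin~\cite{BVcap} define the \emph{capacity} of an architecture as $C(n_1,\ldots,n_L)=\log\Pi(\{0,1\}^{n_1})$. They proved that it is within an absolute constant factor of $\sum_km_kW_k$, provided that $n_j>18\log(Ln_k)$ for all $j<k$. They also obtained asymptotic equality for one hidden layer. The next theorem gives asymptotic equality for any depth and any number of outputs, under a condition much weaker than~\eqref{eq:H}.

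\begin{theorem}[Capacity formula]\label{thm:capacity}
Suppose that $L\ge3$ and
\begin{equation}\label{eq:H2}
\max_{j<k}\frac{\log(Ln_k)}{n_j}\to0.
\end{equation}
Then
\[
C(n_1,\ldots,n_L)=(1+o(1))\sum_{k=1}^{L-1}\min(n_1,\ldots,n_k)\,n_kn_{k+1}.
\]
\end{theorem}

The proof builds on the multiplexing, enrichment, and stacking of~\cite{BVcap}. To avoid losing a constant factor, we give almost every neuron two tasks. Large weights make it transmit the input to deeper layers. On a set of test inputs these weights cancel, and small weights make it compute a freely chosen function. We count those functions by Zuev's method, using the theorem on spans of random sign vectors of Odlyzko~\cite{Odlyzko} in the sharp form proved by Xie~\cite{Xie}.

\section{Proofs}

We often use the following observation. On a finite set, the conjunction or disjunction of a threshold function with a $\{0,1\}$-valued affine function is again a threshold function: give the affine function a large coefficient.

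\subsection{Upper bounds}
\begin{lemma}[Product bound; \cite{Cover68,BH,BVcap}]\label{lem:upper}
If $X\subset\R^{n_1}$ has $K\ge W$ points, then
\begin{equation}\label{eq:upper}
\log\Pi(X)\le V+W\log(K/W)+3W.
\end{equation}
If also $X\subset\{0,1\}^{n_1}$ and $2^{m_k}\ge n_k$ for all $k<L$, then $\log\Pi(X)\le\Phi(K)+3W$.
\end{lemma}

\begin{proof}
Fix the functions computed on $X$ by layers $2,\ldots,k$. Layer $k$ takes at most $K_k$ values, where $K_k=K$ in the first case and $K_k=\min(K,2^{m_k})$ in the second. By~\eqref{eq:cover}, each neuron of layer $k+1$ has at most $2(eK_k/n_k)^{n_k}$ possible restrictions to these values. Multiply over all neurons.
\end{proof}

Under~\eqref{eq:H} we have $W_{L-1}\le W/n_*$, and $W/n_k\ge n_*$ for $k\le L-2$. Hence
\begin{equation}\label{eq:V}
(1-o(1))W\log n_*\le V\le W\log W.
\end{equation}
We also note that $\Phi$ is nondecreasing and
\begin{equation}\label{eq:Phi}
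\Phi(K)=V+W\log(K/W)\qquad\text{for }W\le K\le2^{n_*}.
\end{equation}
In particular, the error $3W$ in Lemma~\ref{lem:upper} is $o(\Phi(K))$.

\subsection{Proof of Theorem~\ref{thm:vc}}
We give a construction that will also serve for Theorems~\ref{thm:growth} and~\ref{thm:memory}. Assume~\eqref{eq:H} and fix a small $\eps>0$. Let $k_0=1$, or let $k_0=8$ under the assumptions of Theorem~\ref{thm:memory}. Let $X$ be an abstract set of $K$ points, and suppose that
\[
\Lambda=\lceil\log(W+K)\rceil\quad\text{satisfies}\quad\log\Lambda=o(\log n_*).
\]
Every fixed power of $\Lambda$ is then $n_*^{o(1)}$, and $W\log\Lambda=o(V)$ by~\eqref{eq:V}. All claims below are for sufficiently large $n_*$. The constants in $O(\eps)$ are absolute.

\subsubsection{Classes of layers}
Partition $\{k_0,\ldots,L-2\}$ into \emph{classes}. The index $L-2$ forms a class by itself. Two other indices are in the same class if they have the same parity and the same value of $\lfloor\log_{1+\eps}n_k\rfloor$. There are $O(\Lambda/\eps)$ classes, and no class contains two consecutive indices. For a class $c$, put
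\[
U_c=\sum_{k\in c}n_{k+1},\quad
\ell_c=\Bigl\lfloor(1-\eps)\min_{k\in c}n_k\Bigr\rfloor,\quad
Z_c=\lfloor(1-9\eps)U_c\rfloor,\quad
B_c=\lfloor(1-\eps)\log U_c\rfloor.
\]
The class will serve $\ell_c$ lines, and will write $Z_c$ patterns of $B_c$ bits on each. Set $K^*=\sum_c\ell_cZ_cB_c$. We claim that
\begin{equation}\label{eq:budget}
(1-O(\eps))W\le\sum_c\ell_cZ_c\le W,\qquad
(1-O(\eps))V\le K^*\le W\Lambda.
\end{equation}
Write $W(c)=\sum_{k\in c}W_k$. Then $(1-O(\eps))W(c)\le\ell_cZ_c\le W(c)$, which gives all the inequalities except the lower bound on $K^*$. Since $U_c\ge W(c)/(2n_k)$ for $k\in c$,
\[
\sum_cW(c)\log U_c\ge\sum_{k=k_0}^{L-2}W_k\log\frac W{n_k}-W-\sum_cW(c)\log\frac W{W(c)}.
\]
The first sum on the right is $(1-o(1))V$, because the term of $V$ with $k=L-1$ is at most $W$. The last sum is $O(W\log\Lambda)$, by the entropy bound for a distribution on $O(\Lambda/\eps)$ points. This proves~\eqref{eq:budget}.

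\subsubsection{Codes and patterns}
Put $R=\Lambda^8$. Call $\phi:X\to\{0,1\}^R\setminus\{0\}$ a \emph{code} if
\begin{equation}\label{eq:code}
\langle\phi(x),\phi(y)\rangle\le\Lambda^{-3}\|\phi(x)\|_2^2\qquad\text{for all }x\ne y.
\end{equation}
A code is injective.

\begin{lemma}[Random codes]\label{lem:code}
Let $\Lambda^{-3}/8\le\rho\le\Lambda^{-3}/4$. Let $\phi_1,\ldots,\phi_R:X\to\{0,1\}$ be independent random functions, each having pairwise independent values of mean $\rho$. Then $\phi=(\phi_1,\ldots,\phi_R)$ is a code with positive probability.
\end{lemma}

\begin{proof}
By Chernoff's inequality, each of the bounds $\|\phi(x)\|_2^2\ge\rho R/2$ and $\langle\phi(x),\phi(y)\rangle\le2\rho^2R$ fails with probability $\exp(-\Omega(\Lambda^2))$. There are at most $4^\Lambda$ such bounds, and together they imply~\eqref{eq:code}.
\end{proof}

Fix a code $\phi$. A vector $\gamma\in\R^R$ \emph{fits} a labelled subset of $X$ if $\one\{\langle\gamma,\phi(x)\rangle\ge0\}$ is the label of $x$ at every point of the subset.

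\begin{lemma}[Matching patterns to neurons]\label{lem:matching}
Let $1\le B\le\Lambda$ and $N\ge2^B\Lambda^3$. There are $\gamma_1,\ldots,\gamma_N\in\R^R$ with the following property. Any family of at most $(1-\eps)N$ disjoint nonempty labelled subsets of $X$, each of size at most $B$, can be assigned distinct indices so that $\gamma_j$ fits the subset with index $j$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard Gaussian vector. For any $b\le2\Lambda$ points $x$, the covariance matrix of the variables $\langle\gamma,\phi(x)\rangle/\|\phi(x)\|_2$ has its eigenvalues in $[1-\eta,1+\eta]$, where $\eta=2\Lambda^{-2}$, by~\eqref{eq:code}. Compare their joint density with the Gaussian densities of covariance $(1\pm\eta)I$. Every orthant has probability within a factor $((1+\eta)/(1-\eta))^{b/2}$ of $2^{-b}$, and so has probability $(1+O(1/\Lambda))2^{-b}$.

Consider $s$ disjoint labelled subsets of size at most $B$. Let $E_i$ be the event that $\gamma$ fits the $i$th subset, and put $Y=\sum_i\one_{E_i}/\mathbb P(E_i)$. Then $\E Y=s$ and $\E Y^2\le(1+O(1/\Lambda))s^2+2^{B+1}s$. Therefore
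\[
p:=\mathbb P\Bigl(\bigcup_iE_i\Bigr)\ge\frac1{1+O(1/\Lambda)+2^{B+1}/s}.
\]
Put $s_0=\lceil2^{B+3}/\eps\rceil$. We obtain $p=\Omega_\eps(s2^{-B})$ for $s\le s_0$, and $p\ge1-\eps/2$ for $s=s_0$.

Take $N$ independent copies of $\gamma$. For $s\le s_0$, the probability that fewer than $(1-\eps/2)pN$ of them fit some member of the family is $\exp(-\Omega_\eps(s\Lambda^3))$. There are at most $(2K+1)^{Bs}\le2^{2s\Lambda^2}$ families of size $s$. We can therefore fix the copies so that this happens for no family with $s\le s_0$. Then every family of size $s$ is fitted by at least $\min\{s,(1-\eps)N\}$ of the vectors; for $s>s_0$, pass to a subfamily of size $s_0$. Hall's theorem completes the proof.
\end{proof}

\subsubsection{Storage on lines}
Choose disjoint intervals of integers, $\ell_c$ of them for each class $c$, and let $t$ map $X$ into their union. The preimage of an interval is a \emph{line}, and the preimage of one integer is a \emph{cell}. Points, cells, and lines inherit the class of their interval. A cell of class $c$ is \emph{small} if it has at most $B_c$ points, and \emph{large} otherwise. Let $\chi_c$ be the indicator of the points of class $c$. The \emph{line bits} of $c$ are the $\ell_c$ functions $\one\{t\ge\tau\}$, where $\tau$ runs over the left endpoints of its intervals. On the points of class $c$, every function that is constant on lines is a linear combination of these bits.

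A \emph{header} is a map $h:X\to\{0,1\}^D$, with $D\le\Lambda^{11}$, such that all the functions $\phi_j$, $\chi_c$, and $\chi_ct$ are affine functions of $h$. Given a header, let $\sigma(x)\in\{0,1\}^{n_{k_0}}$ consist of $h(x)$ and the line bits of the class containing $k_0$, padded with zeros. We take $\sigma(x)$ as the state of layer $k_0$. The map $\sigma$ is injective.

\begin{proposition}[Storage]\label{prop:storage}
On each line of each class $c$, mark at most $Z_c$ nonempty small cells, and mark large cells with at most $\eps U_c/2$ points in total. For every $f:X\to\{0,1\}$, the neurons of layers $k_0+1,\ldots,L$ can be chosen so that the output equals $f$ on the marked cells and is constant on each unmarked cell.
\end{proposition}

\begin{proof}
\emph{Step 1. One free threshold per neuron and line.}
In each layer $k$ with $k_0<k<L$, call $\lfloor(1-\eps)n_k\rfloor$ neurons \emph{working}. The other neurons copy $h$ and perform Step~4. Both $t=\sum_c\chi_ct$ and
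\[
t^*=t+\sum_{j=1}^R2^{-j}\phi_j
\]
are affine in $h$. The function $t^*$ is injective, and $t\le t^*<t+1$.

Fix an even integer $Q\in[2/\eps,4/\eps]$. For $k\in c$, select among the working neurons of layer $k+1$
\begin{itemize}
\item $\lfloor(1-5\eps)n_{k+1}/2\rfloor$ \emph{pattern neurons} with each of the coefficients $1$ and $-1$;
\item $\lfloor\eps n_{k+1}\rfloor$ \emph{step neurons} with each of the coefficients $1$, $-1$, $Q$, and $-Q$.
\end{itemize}
Let $F_k$ be the sum of their outputs multiplied by their coefficients. Altogether the class has $N\ge(1-6\eps)U_c/2$ pattern neurons of each sign. Since $U_c\ge n_*$, we have $N\ge2^{B_c}\Lambda^3$. For each sign, attach to these neurons the vectors of Lemma~\ref{lem:matching}, scaled so that $|\langle\gamma_j,\phi\rangle|<1$ on $X$.

We arrange that, on the points of class $c$, the pattern neurons and the step neurons compute, respectively,
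\begin{equation}\label{eq:neurons}
\one\{t+\langle\gamma_j,\phi\rangle\ge\theta\}\qquad\text{and}\qquad\one\{t^*\ge\theta\},
\end{equation}
where $\theta$ is chosen separately for every neuron and every line. This is possible provided that, for each $k\in c$, layer $k$ outputs the line bits of $c$ on those points. For $k=k_0$ it does so by definition. For $k>k_0$, assign the endpoints $\tau$ to $\ell_c$ working neurons of layer $k$, and add $\Gamma\chi_c(t-\tau+1/2)$ to their affine forms. For large $\Gamma$, they output the line bits on class $c$. The added term vanishes on the class containing $k-1$, which is where these neurons must compute~\eqref{eq:neurons}.

We can now treat each line separately. A neuron that is not used on a line receives a threshold so large that it vanishes there.

\smallskip
\emph{Step 2. Writing the labels.}
Fix a line of class $c$ and scan its points in increasing order of $t^*$. We build a list of functions $g_1,g_2,\ldots$ on the line. Let $j$ denote the number of functions listed so far. At a marked small cell, append the function that is $0$ before the cell, $f+j\bmod2$ on the cell, and $1$ after it. At a point $x$ of a marked large cell, append $\one\{t^*\ge t^*(x)\}$ if $f(x)\not\equiv j\pmod2$. Then $g_1\ge g_2\ge\cdots$. The sum $\sum_ig_i\bmod2$ equals $f$ on the marked cells and is constant on each unmarked cell.

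We realize the functions $g_i$ by distinct neurons of the class, with $g_i$ receiving the coefficient $(-1)^{i-1}$. There are at least $\eps U_c/2$ step neurons with each coefficient, which suffices for the large cells. The number of functions of either sign is at most
\[
(Z_c+\eps U_c/2+1)/2\le(1-\eps)N.
\]
By Lemma~\ref{lem:matching}, the functions coming from small cells can therefore be assigned to distinct pattern neurons of the correct sign whose vectors fit the required labels. Setting $\theta$ equal to the value of $t$ on the cell makes such a neuron compute $g_i$ on the whole line.

\smallskip
\emph{Step 3. Keeping the sums bounded.}
Fix $k\in c$. Go through the functions assigned to layer $k+1$ in their order, and keep a running sum of their coefficients. Whenever it reaches $\pm Q$, insert a step neuron with coefficient $\mp Q$, which returns the sum to zero. If the preceding function came from a small cell, the inserted neuron switches on just after that cell. Otherwise it repeats the preceding function. At most $n_{k+1}/Q\le\lfloor\eps n_{k+1}\rfloor$ insertions are needed.

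The enlarged list is still pointwise decreasing. Hence every value of $F_k$ on the line is one of the running sums, and $|F_k|\le Q$. Since $Q$ is even,
\begin{equation}\label{eq:parity}
\sum_{k\in c}F_k\equiv\sum_ig_i\pmod2.
\end{equation}
For the class $\{L-2\}$, all the $g_i$ are in one layer and their coefficients alternate. No insertion occurs, and $F_{L-2}\in\{0,1\}$ on this class.

\smallskip
\emph{Step 4. Adding the layers.}
We construct bits $a_k$, each an affine function of layer $k$, such that $a_{k_0+1}=0$ and
\[
a_{k+2}=a_{k+1}+\chi_cF_k\bmod2\qquad(k\in c,\ k\le L-3).
\]
For this purpose, place in layer $k+2$ the $2Q+3$ neurons
\[
(1-\chi_c)a_{k+1},\qquad\chi_c\one\{a_{k+1}+F_k\ge j\}\quad(-Q\le j\le Q+1).
\]
The bit $a_{k+2}$ is a linear combination of them. Finally, let the output neuron compute
\[
a_{L-1}\vee\bigl(\chi_{\{L-2\}}\wedge\one\{F_{L-2}\ge1\}\bigr).
\]
Since $a_{L-1}=0$ on the class $\{L-2\}$, the output on every line is the parity of~\eqref{eq:parity}.
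\end{proof}

\subsubsection{Hashing into cells}
We now choose $t$ so that it is cheap to compute from $\phi$. We obtain high independence from private coordinates, as in Siegel~\cite{Siegel}, and use factorial moments for the tail bounds, as in~\cite{SSS}.

\begin{proposition}[Small samples]\label{prop:small}
Let $\phi$ be a code on $X$. There is an injection $\sigma:X\to\{0,1\}^{n_{k_0}}$, computed from $\phi$ by three layers of at most $\Lambda^{11}$ neurons and one layer of $n_{k_0}$ neurons, such that the architecture $(n_{k_0},\ldots,n_L)$
\begin{enumerate}
\item shatters $\sigma(X)$ if $K\le(1-2\eps)K^*$;
\item computes at least $2^{(1-O(\eps))\Phi(K)}$ functions on $\sigma(X)$ if $K\ge K^*/\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The hash function.}
For an integer $p\ge1$, choose $b_1,\ldots,b_R$ independently and uniformly from $\{0,\ldots,p-1\}$, and put
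\begin{equation}\label{eq:hash}
H=\langle b,\phi\rangle\bmod p=\langle b,\phi\rangle-p\sum_{i=1}^R\one\{\langle b,\phi\rangle\ge ip\}.
\end{equation}
By~\eqref{eq:code}, each of any $\Lambda^3$ distinct points has a coordinate at which its codeword is $1$ and all the others are $0$. Conditioning on the remaining $b_j$ shows that the values of $H$ are uniform and $\Lambda^3$-wise independent.

Set $r=\lceil K/((1-2\eps)K^*)\rceil$. Take independent hashes of the form~\eqref{eq:hash}: a hash $H_0$ with modulus $K^*$, and a hash $H_c$ with modulus $r\ell_cZ_c$ for each class. Divide the range of $H_0$ into intervals of lengths $\ell_cZ_cB_c$, and let these determine the class of a point. On class $c$, let $t$ be $H_c$ plus a constant, chosen so that different classes have disjoint ranges. Cut the range of class $c$ into $\ell_c$ intervals of length $rZ_c$. The values of $t$ are $\Lambda^3$-wise independent, and a cell of class $c$ has expected size
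\[
\mu_c=\frac{KB_c}{rK^*}\le(1-2\eps)B_c.
\]

One layer copies $\phi$ and computes the indicators in~\eqref{eq:hash} for all the hashes, which thereby become affine functions. A second layer copies these bits and compares $H_0$ with the class boundaries, so the $\chi_c$ become affine. A third computes $\phi$, the $\chi_c$, and the products of the $\chi_c$ with the bits of the first layer. This is a header of size $O_\eps(\Lambda^2R)\le\Lambda^{11}$. A fourth layer computes $\sigma$.

\smallskip
\emph{Step 2. Shattering.}
In case (1) we have $r=1$, so each line has $Z_c$ cells. Put $j=\lfloor\eps B_c\rfloor$. If $N_1,\ldots,N_\Lambda$ are the sizes of distinct cells of class $c$, then
\[
\E\prod_{i=1}^\Lambda\binom{N_i}j\le\Bigl(\frac{\mu_c^j}{j!}\Bigr)^\Lambda.
\]
For a large cell, $\binom{N_i}j\ge((1-\eps)B_c)^j/j!$. Thus all $\Lambda$ cells are large with probability at most $(1-\eps)^{j\Lambda}\le\Lambda^{-3\Lambda}$, since $B_c/\log\Lambda\to\infty$. With $u=\lceil U_c/\Lambda^2\rceil$, a given line has at least $u$ large cells with probability at most
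\[
\binom{Z_c}{\Lambda}\binom u\Lambda^{-1}\Lambda^{-3\Lambda}\le(2/\Lambda)^\Lambda.
\]
Also, a given cell has at least $10\Lambda$ points with probability at most $\mu_c^{10\Lambda}/(10\Lambda)!\le(e/10)^{10\Lambda}$. There are at most $W\le2^\Lambda$ cells in all. Hence, for some choice of the hashes, the large cells of every line contain at most $10U_c/\Lambda\le\eps U_c/2$ points. Mark every nonempty cell and apply Proposition~\ref{prop:storage}.

\smallskip
\emph{Step 3. Counting.}
In case (2) we have $\mu_c\ge(1-3\eps)B_c$. Call a cell \emph{good} if its size is in $[(1-4\eps)B_c,B_c]$. By Chebyshev's inequality, each cell is good with probability $1-o(1)$. Divide every line into $Z_c$ groups of $r$ cells, and call a group good if at least half of its cells are good. By Markov's inequality, each group is good with probability $1-o(1)$.

In every good group, mark one good cell and give it a nonconstant labelling. There are at least $r2^{(1-4\eps)B_c-2}$ choices per group. Proposition~\ref{prop:storage} realizes every combination of choices. The resulting function is nonconstant exactly on the marked cells, so it determines the choices. Averaging over the hashes and using~\eqref{eq:budget}, we find hashes for which the logarithm of the number of functions is at least
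\[
(1-o(1))\sum_c\ell_cZ_c\bigl(\log r+(1-4\eps)B_c-2\bigr)\ge(1-O(\eps))(W\log r+V).
\]
Since $r\ge K/(W\Lambda)$ and $W\log\Lambda=o(V)$, the claim follows from~\eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Take $k_0=1$ and $K=\lfloor(1-2\eps)K^*\rfloor$, so that $K\le W\log W$. Lemma~\ref{lem:code} provides a code. Proposition~\ref{prop:small} and~\eqref{eq:budget} then give a shattered subset of $\{0,1\}^{n_1}$ of size at least $(1-O(\eps))V$. Conversely, for $K=\lceil(1+\eps)V\rceil$, the right side of~\eqref{eq:upper} is $(1+o(1))V<K$ by~\eqref{eq:V}. Thus no $K$ points of $\R^{n_1}$ are shattered. Let $\eps\to0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:memory} and Corollary~\ref{cor:equal}}\label{sec:memory-proof}
\begin{proof}[Proof of Theorem~\ref{thm:memory}]
We first compute a code in layer $4$. A random hyperplane through the origin separates two given points of $X$ with probability at least $n_*^{-1/2}/\pi$. By a union bound, $s=O(\Lambda\sqrt{n_*})$ neurons in layer $2$ can map $X$ injectively into $\{0,1\}^s$.

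Choose $j$ so that $\rho=2^{-j}$ is in the range of Lemma~\ref{lem:code}. For $i\le R$, let $\phi_i$ indicate the vanishing of an independent uniformly random affine map $\mathbb F_2^s\to\mathbb F_2^j$, applied to these $s$ bits. The values of $\phi_i$ are pairwise independent with mean $\rho$, so some choice of the maps gives a code. The parity of a set $I$ of bits $y_i$ is a linear combination of the neurons $\one\{\sum_{i\in I}y_i\ge l\}$, $1\le l\le s$. Layer $3$ has room for all $Rjs\le n_*$ of these neurons. Each $\phi_i$ is a conjunction of parities and their negations, so layer $4$ can compute $\phi$.

Apply Proposition~\ref{prop:small} with $k_0=8$, using layers $5$ to $8$ to compute $\sigma$. Since $K^*\ge(1-O(\eps))V$ and $\eps$ is arbitrary, this proves (1). It also proves the lower bound in (2) unless
\[
(1-2\eps)K^*<K<K^*/\eps.
\]
In that range, $X$ has a shattered subset of size $\lfloor(1-2\eps)K^*\rfloor$, while $\Phi(K)=(1+o(1))V$ by~\eqref{eq:Phi} and~\eqref{eq:budget}. The lower bound follows here as well. The upper bound follows from~\eqref{eq:upper}, \eqref{eq:Phi}, and $\Pi(X)\le2^K$.
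\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Here $W=nU$ and $V=W\log U$, and the first seven terms are an $O(1/L)$ fraction of each sum. The affine map $x\mapsto(2x-\one)/\sqrt n$ takes the cube to unit vectors at distances at least $2/\sqrt n$, and can be absorbed into the first layer of weights. Theorem~\ref{thm:memory} gives the first assertion. For $K\ge(1+\eps)V$ we have $K/W\to\infty$, so~\eqref{eq:upper} gives $\log\Pi(X)\le K/(1+\eps)+o(K)$. This proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:capacity}}
We use the following result of Xie~\cite[Theorem~3]{Xie}. Uniformly for $1\le q\le d-1$, with probability $1-o(1)$ as $d\to\infty$, the linear span of $q$ independent uniform vectors in $\{-1,1\}^d$ contains no sign vectors except these vectors and their negatives.

Call a real vector \emph{generic} if its coordinates are linearly independent over $\Q$.

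\begin{lemma}[Varying some of the weights]\label{lem:relative}
Let $d$ be sufficiently large, let $J\subset\{1,\ldots,d\}$ have size $q\in[1,d-1]$, and let $q\le N\le2^{d-1}$. There is a set $Y\subset\{-1,1\}^d$ of size $N$ with the following property. For every generic $b\in\R^d$, the forms $\langle b+a,\cdot\rangle$, with $a$ supported on $J$, have at least $\frac15\binom Nq$ sign patterns without zeros on $Y$.
\end{lemma}

\begin{proof}
Work in the half cube $\{y:y_1=1\}$. Call a $q$-element subset \emph{good} if its restrictions to $J$ are linearly independent and its span contains no other point of the half cube. The determinant of a uniform $q\times q$ sign matrix is $\pm2^{q-1}$ times that of a uniform $0/1$ matrix of order $q-1$. The latter is odd with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Together with the span theorem, this shows that at least one fifth of the $q$-element subsets are good. By averaging, some $Y$ of size $N$ contains at least $\frac15\binom Nq$ good subsets.

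Consider the affine hyperplanes $P_y=\{a\in\R^J:\langle b+a,y\rangle=0\}$, $y\in Y$. Those indexed by a good subset $S$ meet in one point. Suppose that $P_y$ passes through this point. Write $y=y'+z$, where $y'$ is a rational combination of $S$ and $z$ is a rational vector vanishing on $J$. Then $\langle b,z\rangle=0$, so $z=0$ and $y\in S$. Thus distinct good subsets give distinct vertices of the arrangement. An arrangement has at least as many regions as vertices~\cite[Lemma~2.2]{BVptf}, and distinct regions give distinct sign patterns.
\end{proof}

\begin{proposition}[Large samples]\label{prop:large}
Suppose that $L\ge3$, that~\eqref{eq:H2} holds, that $K\le2^{n_1}$, and that $\log K/\log W\to\infty$. Then
\[
\log\Pi(K)\ge(1-o(1))\sum_{k<L}W_k\min\{m_k,\log K\}.
\]
\end{proposition}

\begin{proof}
Put $\lambda_k=\lceil\log(Ln_kn_{k+1})\rceil$ and $\delta=\max_{k<L}\lambda_k/m_k$. Condition~\eqref{eq:H2} gives $n_*\to\infty$ and $\delta\to0$. The integers $d_k=\lfloor(1-10\delta)m_k\rfloor$ are nonincreasing in $k$. All estimates below are uniform in $k$.

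\smallskip
\emph{Step 1. The layout.}
Our inputs are described by a \emph{mode} $\kappa\in\{1,\ldots,L-1\}$ and a string $w\in\{0,1\}^{d_1}$. For $k<L$, layer $k$ has \emph{control neurons} holding the binary digits of $\kappa$, the bit $\one\{\kappa<k\}$, and a result bit $r_k$. Its other neurons are \emph{working}. Read the first $d_k$ bits of $w$ as $(i,\alpha,v)$, where $i$ and $\alpha$ are integers with $\lambda_k$ digits each. Give the working neurons of layer $k$ the following \emph{default values}, in order:
\begin{enumerate}
\item[(a)] the first $d_k$ bits of $w$;
\item[(b)] the bit $\one\{\kappa=k\}$ and its products with the digits of $i$;
\item[(c)] for $j=1,2,\ldots$, the bit $I_j=\one\{\kappa=k,\ \alpha=j\}$ followed by its products with the bits of $v$, until the layer is full.
\end{enumerate}
The control neurons and those in (a) and (b) number at most $d_k+2\lambda_k+3\le n_k$. We use only inputs in which layer $1$ has these control and default values, with $r_1=0$. The output layer consists of $r_L$ and $n_L-1$ working neurons with default value $1$.

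Every default value in layer $k+1$ is a conjunction of literals. These involve the digits of $\kappa$ and $o(m_k)$ of the first $d_k$ bits of $w$. The control bits that depend on $\kappa$ are threshold functions of its digits in the preceding layer.

\smallskip
\emph{Step 2. Two tasks for each neuron.}
Fix working neuron number $i_0$ of layer $k+1$. Its \emph{test inputs} are those with $\kappa=k$ and $i=i_0$ for which $\alpha$ is zero or an index occurring in (c), and for which the bits of $v$ in its conjunction are zero. This leaves $d=(1-o(1))m_k$ free bits of $v$.

Let $A$ be the affine form in layer $k$ that, at default values, counts the violated literals of the conjunction. On the test inputs, $A$ depends only on $\alpha$. Hence some linear combination $\beta$ of $\one\{\kappa=k\}$ and the $I_j$ equals $A-1/2$ there. Let $G$ be the linear form in the neurons (b) that, at default values, equals $\one\{\kappa=k\}$ times the Hamming distance from $i$ to $i_0$. Let $\psi$ be any affine form in layer $k$, scaled so that $|\psi|<1/2$ on $\{0,1\}^{n_k}$. Give the neuron the affine form
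\[
\tfrac12-A+\beta+\psi-\Gamma G-\Gamma'\one\{\kappa<k\},
\]
where first $\Gamma$ and then $\Gamma'$ are chosen sufficiently large. By induction on $k$, the neuron outputs
\begin{itemize}
\item its default value if $\kappa>k$;
\item zero if $\kappa<k$, or if $\kappa=k$ and $i\ne i_0$;
\item $\one\{\psi\ge0\}$ on its test inputs.
\end{itemize}
Let $r_{k+1}$ equal $1$ exactly when $\kappa<k$ and either $r_k$ or some working neuron of layer $k$ equals $1$. This is a threshold function. On the test inputs of our neuron, $r_L=\one\{\psi\ge0\}$ if $k\le L-2$. If $k=L-1$, the neuron is itself an output. In both cases the function of the network reveals $\one\{\psi\ge0\}$ on the test inputs, whatever forms are chosen for the other neurons. The numbers of choices for different neurons therefore multiply.

\smallskip
\emph{Step 3. Counting the choices.}
Write the free bits of $v$ as a sign vector $y\in\{-1,1\}^d$. We use the forms
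\[
\psi=\langle b,y\rangle+\sum_jI_j\langle a_j,y\rangle.
\]
Here $a_j$ is supported on $q_j\le d-1$ free coordinates whose products with $I_j$ occur in (c), with $q_j$ as large as possible. Put $q_0=d-1$. There are $O(n_k/m_k)$ indices $j$, and for each of them only $o(m_k)$ neurons are unused. Thus $\sum_{j\ge0}q_j=(1-o(1))n_k$.

Set $N=\min\{2^{d-1},\lfloor K/W\rfloor\}$, so that $N\ge d$. For each $j\ge0$ with $q_j\ge1$, select $N$ test inputs with $\alpha=j$ whose vectors $y$ form the set given by Lemma~\ref{lem:relative}. Over all neurons, at most $K$ inputs are selected.

For $\alpha=0$, varying $b$ gives at least $\frac15\binom N{q_0}$ sign patterns without zeros. Each is realized by an open set of vectors $b$, and hence by a generic one. With such a $b$ fixed, the vectors $a_j$ independently give at least $\frac15\binom N{q_j}$ patterns for $\alpha=j$. The logarithm of the number of choices for our neuron is therefore at least
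\[
\sum_{j\ge0}q_j(\log N-\log d-3)=(1-o(1))\,n_k\min\{m_k,\log K\}.
\]
Now sum over the working neurons. They make up a $1-o(1)$ fraction of each hidden layer. Omitting the one output $r_L$ loses at most $1/n_{L-2}$ times the term with $k=L-2$ in the asserted bound. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Condition~\eqref{eq:H2} implies $\log W=o(n_1)$. Proposition~\ref{prop:large} with $K=2^{n_1}$ gives the lower bound. Since $\log n_k=o(m_k)$, Lemma~\ref{lem:upper} gives the upper bound $\sum_k(m_k+3)W_k$, and $m_k\ge n_*\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}\label{sec:growth-proof}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper} and $\Pi(K)\le2^K$. If $\log K>(\log W)^2$, the lower bound follows from Proposition~\ref{prop:large}, because~\eqref{eq:H} implies~\eqref{eq:H2}.

Otherwise $\log\Lambda=o(\log n_*)$. Lemma~\ref{lem:code} and Proposition~\ref{prop:small}, with $k_0=1$, give
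\[
\log\Pi(K)\ge(1-O(\eps))\min\{K,\Phi(K)\}
\]
for $K\le(1-2\eps)K^*$ and for $K\ge K^*/\eps$. Between these values $\Phi(K)=(1+o(1))V$, so the same bound follows from Theorem~\ref{thm:vc} and the monotonicity of $\Pi$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BVcap} P. Baldi and R. Vershynin, \emph{The capacity of feedforward neural networks}, Neural Networks 116 (2019), 288--311.
\bibitem{BVptf} P. Baldi and R. Vershynin, \emph{Polynomial threshold functions, hyperplane arrangements, and random tensors}, SIAM J. Math. Data Sci. 1 (2019), 699--729.
\bibitem{BHK} E. Barkai, D. Hansel, and I. Kanter, \emph{Statistical mechanics of a multilayered neural network}, Phys. Rev. Lett. 65 (1990), 2312--2315.
\bibitem{Baum} E. B. Baum, \emph{On the capabilities of multilayer perceptrons}, J. Complexity 4 (1988), 193--215.
\bibitem{BH} E. B. Baum and D. Haussler, \emph{What size net gives valid generalization?}, Neural Comput. 1 (1989), 151--160.
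\bibitem{Cover65} T. M. Cover, \emph{Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition}, IEEE Trans. Electron. Comput. EC-14 (1965), 326--334.
\bibitem{Cover68} T. M. Cover, \emph{Capacity problems for linear machines}, in Pattern Recognition (L. Kanal, ed.), Thompson, 1968, 283--289.
\bibitem{Lupanov} O. B. Lupanov, \emph{On the synthesis of circuits of threshold elements}, Problemy Kibernet. 26 (1973), 109--140.
\bibitem{Maass} W. Maass, \emph{Neural nets with superlinear VC-dimension}, Neural Comput. 6 (1994), 877--884.
\bibitem{MD} G. J. Mitchison and R. M. Durbin, \emph{Bounds on the learning capacity of some multi-layer networks}, Biol. Cybernet. 60 (1989), 345--356.
\bibitem{Nechiporuk} E. I. Nechiporuk, \emph{The synthesis of networks from threshold elements}, Problemy Kibernet. 11 (1964), 49--62.
\bibitem{Odlyzko} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.
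\bibitem{RSPK} S. Rajput, K. Sreenivasan, D. Papailiopoulos, and A. Karbasi, \emph{An exponential improvement on the memorization capacity of deep threshold networks}, Adv. Neural Inf. Process. Syst. 34 (2021).
\bibitem{Sakurai} A. Sakurai, \emph{Tighter bounds of the VC-dimension of three-layer networks}, Proc. World Congress on Neural Networks, vol. 3, 1993, 540--543.
\bibitem{SSS} J. P. Schmidt, A. Siegel, and A. Srinivasan, \emph{Chernoff--Hoeffding bounds for applications with limited independence}, SIAM J. Discrete Math. 8 (1995), 223--250.
\bibitem{Siegel} A. Siegel, \emph{On universal classes of extremely random constant-time hash functions}, SIAM J. Comput. 33 (2004), 505--543.
\bibitem{Vershynin} R. Vershynin, \emph{Memory capacity of neural networks with threshold and rectified linear unit activations}, SIAM J. Math. Data Sci. 2 (2020), 1004--1033.
\bibitem{Xie} X. Xie, \emph{Boolean threshold functions, neuron capacity, and memory retrieval}, arXiv:2609.29756, 2026.
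\bibitem{Zuev} Yu. A. Zuev, \emph{Asymptotics of the logarithm of the number of threshold functions of the algebra of logic}, Soviet Math. Dokl. 39 (1989), 512--513.
\end{thebibliography}

\end{document}
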